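\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\ii}{\mathrm{i}}

\title{Exact dimensional thresholds for rank-correlation compatibility of stationary time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when all linear correlations of a $d$-variate stationary series, prescribed at lag zero and on a nonempty set $H$ of positive lags, can be realized as Spearman's rank correlations. This happens exactly when $d=1$, or when $d\le3$ and $H$ is a single lag. More generally, all of them can be realized with $\operatorname{Beta}(a,a)$ margins if and only if $d\min\{|H|,2\}\le 2a+1$. The counterexamples are built from rotations and are refuted by a fourth-moment identity and Cauchy--Schwarz. When no positive lag is prescribed, we show that the threshold dimension is $2a^2+O(a)$.
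\end{abstract}

\section{Introduction}

The work of Cario and Nelson \cite{CN1996} and of Biller and Nelson \cite{BN2003} supplies a widely used recipe for simulating a stationary series with given margins and given lagged correlations: transform the coordinates of a suitably tuned Gaussian series. The required Gaussian series need not exist (see also \cite{HPA2011}), and one would then like to know whether the recipe or the specification is at fault. For rank correlations, this is the serial version of a question that Embrechts, McNeil, and Straumann \cite{EMS2002} raised for random vectors:
\begin{equation}\label{eq:Q}
\mbox{Is every linear correlogram of a stationary series also a Spearman correlogram?}
\end{equation}
We answer \eqref{eq:Q} for every dimension and every nonempty set of lags. The answer tells a modeler when positive semidefiniteness alone guarantees that a table of rank auto- and cross-correlations comes from a stationary model.

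Let $d\ge1$ and $H\subseteq\{1,2,\ldots\}$. All series are indexed by $\mathbb Z$, and stationarity is meant in the strict sense. The \emph{correlogram} of a stationary series $(X_t)$ in $\R^d$, whose coordinates have mean zero and variance one, is the family
\[
\Gamma_h=\E[X_{t+h}X_t\T],\qquad h\in H\cup\{0\}.
\]
Write $\Pcal_{d,H}$ for the set of all correlograms. Each of them is attained by a Gaussian series. For $H=\{1,\ldots,L\}$, they correspond to the positive semidefinite block Toeplitz matrices with unit diagonal. For a law $F$ with mean zero and variance one, let $\Scal_{d,H}(F)$ be the set of correlograms of stationary series all of whose coordinates have law $F$.

Following Devroye and Letac \cite{DL2015}, we consider symmetric beta margins. For $a>0$, put $m=2a+1$ and let $F_a$ have density proportional to $(m-x^2)^{a-1}$ on $(-\sqrt m,\sqrt m)$. This is the standardized $\operatorname{Beta}(a,a)$ law, and
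\begin{equation}\label{eq:kurtosis}
\int x^4\,dF_a(x)=\frac{3m}{m+2}.
\end{equation}
The law $F_1$ is uniform. Applying the probability transform to each coordinate shows that $\Scal_{d,H}(F_1)$ is the set of Spearman correlograms of stationary series with continuous margins. Thus \eqref{eq:Q} asks whether $\Scal_{d,H}(F_1)=\Pcal_{d,H}$.

Most of what is known concerns $H=\emptyset$, that is, correlation matrices. Devroye and Letac \cite{DL2015} used spherical distributions to prove equality for uniform margins when $d\le9$, and for $a\ge1/2$ when $d\le5$. Wang, Wang, and Wang \cite{WWW2019} found a counterexample for uniform margins in dimension twelve. Wang and Zhang \cite{WZ2026} recently found one in dimension ten, so the threshold for $a=1$ is nine. Phillips \cite{Phillips2026} showed that the threshold for arcsine margins, $a=1/2$, is five.

For $H\ne\emptyset$, the case $d=1$ of \eqref{eq:Q} follows from the classical device of a sinusoid with random frequency and phase (see \cite{Shinozuka1971}), given a suitable random amplitude. The result of \cite{WZ2026} gives a negative answer for $d\ge10$. We know of no earlier answer for $2\le d\le9$. Our main result covers these cases, together with all symmetric beta margins.

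\begin{theorem}\label{thm:main}
Let $a>0$, $d\ge1$, and $H\neq\emptyset$. Then $\Scal_{d,H}(F_a)=\Pcal_{d,H}$ if and only if
\[
d\min\{|H|,2\}\le 2a+1.
\]
In particular, the answer to \eqref{eq:Q} is positive exactly when $d=1$, or $d\le3$ and $|H|=1$.
\end{theorem}

So a single lag lowers the Spearman threshold from nine to three, and a second lag lowers it to one. The classification is unchanged if we allow only nondegenerate correlograms and require mixing realizations (Corollary~\ref{cor:mixing}). Without positive lags, the threshold grows quadratically in $a$.

\begin{theorem}\label{thm:static}
Let $a>0$ and $n=\lfloor 2a+1\rfloor$. The equality $\Scal_{d,\emptyset}(F_a)=\Pcal_{d,\emptyset}$ holds for $d<\binom{n+2}2$ and fails for $d\ge\binom{n+3}2$. Hence the largest dimension in which it holds is $2a^2+O(a)$.
\end{theorem}

Theorem~\ref{thm:static} shows that the construction of \cite{DL2015} is asymptotically optimal. Unlike Theorem~\ref{thm:main}, it does not give the exact threshold for every $a$, and we leave that question open.

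Our negative results follow the scheme of Wang and Zhang \cite{WZ2026}, which builds on \cite{WWW2019}. A low-rank target forces a hidden random vector with prescribed projections. One averages over a symmetry group, combines the fourth moments along a few families of directions, and contradicts Cauchy--Schwarz. The new point is that time can generate the families. We choose correlations that force the hidden vector to rotate, so that each coordinate of the series constrains a whole torus of directions. We place these tori at the nodes of a degree-two quadrature rule on a simplex. Such rules go back to Stroud \cite{Stroud1960}, and their lifting to spheres along tori is studied by Kuperberg \cite{Kuperberg2006}. The resulting bound exactly matches an extreme-point argument in the other direction.

The counterexamples are defined in Section~\ref{sec:construction} and shown to be unattainable in Section~\ref{sec:failure}. Section~\ref{sec:attain} treats the dimensions below the threshold and finishes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:static} proves Theorem~\ref{thm:static}.

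\section{Construction of the rotating counterexamples}
\label{sec:construction}

In this section and the next, $H$ is either $\{1\}$ or a pair of coprime integers $h_1<h_2$. Other sets will be reduced to these. We put $r=d|H|$ and assume $r\ge2$. For two lags, we need frequencies that are identified by those lags alone.

\begin{lemma}\label{lem:frequencies}
Let $1\le h_1<h_2$ be coprime. There is a nonempty open interval $J\subseteq(0,\pi)$ with the following property. If $\omega\in J$ and a probability measure $\mu$ on $[0,\pi]$ satisfies
\[
\int\cos(h_i\lambda)\,d\mu(\lambda)=\cos(h_i\omega),\qquad i=1,2,
\]
then $\mu$ is the point mass at $\omega$.
\end{lemma}

\begin{proof}
Let $Z=\{\lambda\in[0,\pi]:\cos(h_2\lambda)=-1\}$. Suppose that $\lambda,\lambda'\in Z$ and $\cos(h_1\lambda)=\cos(h_1\lambda')$. For a suitable sign, both $h_1(\lambda\pm\lambda')$ and $h_2(\lambda\pm\lambda')$ lie in $2\pi\mathbb Z$, so coprimality gives $\lambda=\lambda'$. Similarly, $\lambda\in Z$ and $\sin(h_1\lambda)=0$ imply $2\lambda\in2\pi\mathbb Z$, and hence $\lambda=\pi$. Since $\pi/h_2\in Z\setminus\{\pi\}$, we can choose $\sigma\in\{-1,1\}$ so that the unique minimizer $\lambda_0$ of $\sigma\cos(h_1\lambda)$ on $Z$ differs from $\pi$. Then $\lambda_0\in(0,\pi)$ and $\sin(h_1\lambda_0)\ne0$.

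For $\alpha>0$, put $\psi_\alpha(\lambda)=\cos(h_2\lambda)+\alpha\sigma\cos(h_1\lambda)$. If $\lambda$ minimizes $\psi_\alpha$ on $[0,\pi]$, comparison with $\lambda_0$ gives
\[
\cos(h_2\lambda)\le-1+2\alpha,\qquad \sigma\cos(h_1\lambda)\le\sigma\cos(h_1\lambda_0).
\]
The minimizers therefore converge to $\lambda_0$ as $\alpha\downarrow0$. For small $\alpha$, the function $\psi_\alpha$ is strictly convex on a fixed neighborhood of $\lambda_0$. Its minimizer $\lambda(\alpha)$ is then unique, and hence continuous in $\alpha$. It differs from $\lambda_0$ because $\psi_\alpha'(\lambda_0)\neq0$. So these minimizers fill an open interval $J\subseteq(0,\pi)$. If $\omega=\lambda(\alpha)$, the hypothesis gives $\int\psi_\alpha\,d\mu=\min\psi_\alpha$, which forces $\mu=\delta_\omega$.
\end{proof}

For $H=\{1,2\}$ one may take $J=(0,\pi)$, since the two conditions say that $\cos\lambda$ has mean $\cos\omega$ and variance zero. For $H=\{1\}$, we also set $J=(0,\pi)$.

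Let $q=\lfloor r/2\rfloor$ and $b=\lceil r/2\rceil$, and let $e_1,\ldots,e_r$ be the standard basis of $\R^r$. Write $\R^r=E_1\oplus\cdots\oplus E_b$, where $E_j=\operatorname{span}(e_{2j-1},e_{2j})$ for $j\le q$, and $E_b=\operatorname{span}(e_r)$ if $r$ is odd. Let $G$ be the torus of matrices that rotate each of $E_1,\ldots,E_q$ and fix the remaining line, if there is one. Choose $\omega_1,\ldots,\omega_q\in J$ such that $\pi,\omega_1,\ldots,\omega_q$ are linearly independent over $\mathbb Q$. Let $O\in G$ rotate $E_j$ through the angle $\omega_j$, so that
\begin{equation}\label{eq:rotation}
(O^tx)_{2j-1}=x_{2j-1}\cos(t\omega_j)-x_{2j}\sin(t\omega_j),\qquad j\le q.
\end{equation}

For $1\le i,j\le b$, set
\begin{equation}\label{eq:nodes}
n_j=\dim E_j,\qquad w_j=\frac{n_j}{r},\qquad \theta=\sqrt{\frac2{r+2}},\qquad
u_{ij}=(1-\theta)w_j+\theta\delta_{ij}.
\end{equation}
Since $\sum_ju_{ij}=1$, the vectors
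\[
c_i=\sum_{j=1}^b\sqrt{u_{ij}}\;e_{2j-1},\qquad i=1,\ldots,b,
\]
have unit length. The $b\times b$ matrix $B=(\sqrt{u_{ij}})$ is invertible. Indeed, $B_{ij}=\alpha_j\delta_{ij}+\beta_j$ with $\alpha_j,\beta_j>0$, so $\det B=(1+\sum_j\beta_j/\alpha_j)\prod_j\alpha_j>0$.

We now define a $d\times r$ matrix $C$ with unit rows. If $|H|=2$, then $b=d$, and the rows of $C$ are $c_1\T,\ldots,c_b\T$. If $|H|=1$, we append the rows $e_2\T,e_4\T,\ldots,e_{2q}\T$ to these, and $C$ is an invertible $d\times d$ matrix. In both cases, put
\begin{equation}\label{eq:Gamma}
\Gamma_h^*=CO^hC\T,\qquad h\in H\cup\{0\}.
\end{equation}
This is the correlogram of the series $(CO^tV)$ with $V$ standard Gaussian, so $\Gamma^*\in\Pcal_{d,H}$.

For example, with $d=2$, $H=\{1,2\}$, $\omega_1=1$, and $\omega_2=\sqrt2$, we obtain
\begin{equation}\label{eq:example}
\Gamma_h^*=\frac{\cos h}{6}\begin{pmatrix}3+\sqrt3&\sqrt6\\ \sqrt6&3-\sqrt3\end{pmatrix}
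+\frac{\cos(\sqrt2\,h)}{6}\begin{pmatrix}3-\sqrt3&\sqrt6\\ \sqrt6&3+\sqrt3\end{pmatrix},
\qquad h=0,1,2.
\end{equation}
Theorem~\ref{thm:failure} will show that \eqref{eq:example} is not a Spearman correlogram. Its $6\times6$ block Toeplitz matrix is a Spearman matrix by \cite{DL2015}, so the obstruction is due to stationarity.

\section{Failure of compatibility above the threshold}
\label{sec:failure}

We begin with a serial counterpart of the rank-decomposition criterion of \cite[Theorem~2.2]{WWW2019}.

\begin{lemma}\label{lem:reduction}
Let $(X_t)$ be a stationary series with correlogram $\Gamma^*$. There is a random vector $V$ in $\R^r$, linear in $(X_{-1},X_0,X_1)$, such that $\E\|V\|^2=r$ and $X_t=CO^tV$ almost surely for every $t$.
\end{lemma}

\begin{proof}
If $H=\{1\}$, put $V_t=C^{-1}X_t$. Then $\E[V_tV_t\T]=I_r$ and $\E[V_{t+1}V_t\T]=O$. Hence
\[
\E\|V_{t+1}-OV_t\|^2=2r-2\operatorname{tr}(OO\T)=0,
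\]
and we take $V=V_0$.

If $H=\{h_1,h_2\}$, put $Y_t=B^{-1}X_t$. By \eqref{eq:rotation}, $\Gamma_h^*=B\operatorname{diag}(\cos(h\omega_j))B\T$. So the scalar series $(Y_{t,j})_t$ has variance one and autocorrelation $\cos(h\omega_j)$ at $h=h_1,h_2$. By Herglotz's theorem, its autocorrelation at every lag $h$ is $\int\cos(h\lambda)\,d\mu_j(\lambda)$ for a probability measure $\mu_j$ on $[0,\pi]$. Lemma~\ref{lem:frequencies} gives $\mu_j=\delta_{\omega_j}$. Consequently,
\[
\E\bigl[(Y_{t+1,j}-2\cos(\omega_j)Y_{t,j}+Y_{t-1,j})^2\bigr]=0 .
\]
Solving this recursion yields $Y_{t,j}=V_{2j-1}\cos(t\omega_j)-V_{2j}\sin(t\omega_j)$, where
\[
V_{2j-1}=Y_{0,j},\qquad V_{2j}=\frac{Y_{-1,j}-Y_{1,j}}{2\sin\omega_j}.
\]
Both variables have second moment one, and $X_t=BY_t=CO^tV$ by \eqref{eq:rotation}.
\end{proof}

\begin{theorem}\label{thm:failure}
Let $F$ have mean zero, variance one, and fourth moment $\kappa<3r/(r+2)$. Then $\Gamma^*\notin\Scal_{d,H}(F)$.
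\end{theorem}

\begin{proof}
Suppose that a stationary series with margins $F$ has correlogram $\Gamma^*$, and let $V$ be given by Lemma~\ref{lem:reduction}. Then $V$ has finite fourth moments, and $c_i\T O^tV$ has law $F$ for all $i\le b$ and $t\in\mathbb Z$. The argument has three steps.

\medskip
\noindent\emph{Step 1: Averaging over the torus.}
By Kronecker's theorem, the powers of $O$ are dense in $G$. The function $g\mapsto\E[(c_i\T gV)^4]$ is continuous and equals $\kappa$ on these powers, so it equals $\kappa$ on $G$. Let $dg$ denote Haar probability measure on $G$. Since $\sum_iw_i=1$, we get
\begin{equation}\label{eq:averaged}
\kappa=\E[Q(V)],\qquad\text{where}\quad Q(x)=\sum_{i=1}^bw_i\int_G(c_i\T gx)^4\,dg .
\end{equation}

\medskip
\noindent\emph{Step 2: The fourth-moment identity.}
Fix $x\in\R^r$, and let $S_j$ be the squared length of its component in $E_j$. Under Haar measure, the coordinates $y_j=(gx)_{2j-1}$, $j\le b$, are independent. For $j\le q$, $y_j$ is $\sqrt{S_j}$ times the cosine of a uniform angle. If $r$ is odd, $y_b$ is constant. In both cases,
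\[
\int_G y_j^2\,dg=\frac{S_j}{n_j},\qquad \int_G y_j^4\,dg=\frac{3S_j^2}{n_j(n_j+2)} .
\]
A quartic monomial containing an odd power contains odd powers of at least two of the $y_j$. At least one of these two is symmetric, so the monomial has mean zero. Therefore
\begin{equation}\label{eq:one-family}
\int_G(c_i\T gx)^4\,dg=3\sum_{j,k=1}^b\frac{u_{ij}u_{ik}}{n_j(n_k+2\delta_{jk})}\,S_jS_k .
\end{equation}
On the other hand, \eqref{eq:nodes} gives
\begin{equation}\label{eq:quadrature}
\sum_{i=1}^bw_iu_{ij}u_{ik}=(1-\theta^2)w_jw_k+\theta^2w_j\delta_{jk}=\frac{n_j(n_k+2\delta_{jk})}{r(r+2)} .
\end{equation}
It follows from \eqref{eq:one-family} and \eqref{eq:quadrature} that
\begin{equation}\label{eq:identity}
Q(x)=\frac{3}{r(r+2)}\sum_{j,k=1}^bS_jS_k=\frac{3\|x\|^4}{r(r+2)} .
\end{equation}

\medskip
\noindent\emph{Step 3: Cauchy--Schwarz.}
By \eqref{eq:averaged}, \eqref{eq:identity}, and $\E\|V\|^2=r$,
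\[
\kappa=\frac{3\,\E\|V\|^4}{r(r+2)}\ge\frac{3\,(\E\|V\|^2)^2}{r(r+2)}=\frac{3r}{r+2},
\]
contrary to the assumption on $\kappa$.
\end{proof}

\section{Compatibility below the threshold}
\label{sec:attain}

From now on, $H$ is arbitrary. Call $F$ \emph{$r$-spherical} if it is the law of one coordinate of an orthogonally invariant random vector in $\R^r$. Discarding coordinates shows that $F$ is then $k$-spherical for all $k\le r$.

The law $F_a$ is $r$-spherical for every positive integer $r\le m=2a+1$. For $r=m$, use the uniform law on the sphere of radius $\sqrt m$. For $r<m$, use the density proportional to $(m-\|x\|^2)^{(m-r)/2-1}$ on the ball of that radius. In both cases, one coordinate has density proportional to $(m-x^2)^{(m-3)/2}$, as required.

We shall use two observations. First, $\Scal_{d,H}(F)$ is convex and compact in the product topology. Indeed, the stationary laws with margins $F$ form a convex, weakly compact set. On this set each $\Gamma_h$ is affine, and it is continuous by uniform integrability. Second, suppose that $F$ is $k$-spherical, $A$ is a $d\times k$ matrix with unit rows, and $U$ is an orthogonal $k\times k$ matrix. Then
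\begin{equation}\label{eq:basic}
(AU^hA\T)_{h\in H\cup\{0\}}\in\Scal_{d,H}(F).
\end{equation}
To see this, take an orthogonally invariant $V$ in $\R^k$ with coordinates of law $F$, and put $X_t=AU^tV$. At lag zero, this is the construction of \cite{DL2015}.

\begin{theorem}\label{thm:attain}
Let $H\ne\emptyset$ and $r=d\min\{|H|,2\}$. If $F$ has mean zero and variance one and is $r$-spherical, then $\Scal_{d,H}(F)=\Pcal_{d,H}$.
\end{theorem}

\begin{proof}
Let $\Gamma\in\Pcal_{d,H}$ be the correlogram of a stationary series $(Z_t)$.

\medskip
\noindent\emph{Case 1: $H=\{h\}$.}
Write $\Gamma_0=AA\T$, where $A$ is $d\times k$ of rank $k\le d$. Almost surely $Z_t$ lies in the column space of $A$, so $Z_t=AW_t$ with $\E[W_tW_t\T]=I_k$. Hence $\Gamma_h=AKA\T$, where $K=\E[W_hW_0\T]$ has operator norm at most one. By the singular value decomposition, $K$ is a convex combination of orthogonal matrices. By \eqref{eq:basic} and convexity, some stationary series with margins $F$ has matrices $\Gamma_0$ and $\Gamma_h$ at lags zero and one. Take independent copies $X^{(0)},\ldots,X^{(h-1)}$ of it, and set $X_{hs+i}=X^{(i)}_s$ for $s\in\mathbb Z$ and $0\le i<h$. This series is stationary and has correlogram $\Gamma$.

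\medskip
\noindent\emph{Case 2: $|H|\ge2$.}
Let $\Omega=[-\pi,\pi]\times\{z\in\mathbb C^d:\|z\|^2=d\}$. Let $\mathcal M$ be the convex, weakly compact set of probability measures $\mu$ on $\Omega$ with $\int|z_i|^2\,d\mu=1$ for $i=1,\ldots,d$. Define the continuous affine map
\[
\Phi(\mu)_h=\int_\Omega\operatorname{Re}\bigl(e^{\ii h\omega}zz^*\bigr)\,d\mu(\omega,z),\qquad h\in H\cup\{0\}.
\]

We claim that $\Gamma\in\Phi(\mathcal M)$. The spectral representation of $(Z_t)$ gives $\Gamma_h=\int e^{\ii h\omega}f(\omega)\,d\tau(\omega)$, where $\tau$ is a probability measure and $f(\omega)$ is Hermitian, positive semidefinite, and of trace $d$. Let $g_1(\omega),\ldots,g_d(\omega)$ be the columns of $f(\omega)^{1/2}$. Draw $\omega$ from $\tau$, then draw $k$ with probability $\|g_k(\omega)\|^2/d$, and put $z=\sqrt d\,g_k(\omega)/\|g_k(\omega)\|$. Then $\E[zz^*\mid\omega]=f(\omega)$. So the law of $(\omega,z)$ belongs to $\mathcal M$ and is mapped to $\Gamma$.

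By the Krein--Milman theorem and our first observation, it suffices to show that $\Phi(\mu)\in\Scal_{d,H}(F)$ for every extreme point $\mu$ of $\mathcal M$. Such a $\mu$ is supported on at most $d$ points. Otherwise there are disjoint Borel sets $\Omega_0,\ldots,\Omega_d$ of positive measure. There are then numbers $\varepsilon_0,\ldots,\varepsilon_d\in[-1,1]$, not all zero, that solve the $d$ equations
\[
\sum_{k=0}^d\varepsilon_k\int_{\Omega_k}|z_i|^2\,d\mu=0,\qquad i=1,\ldots,d.
\]
Summing over $i$ gives $\sum_k\varepsilon_k\mu(\Omega_k)=0$. Both measures $(1\pm\sum_k\varepsilon_k\mathbf 1_{\Omega_k})\mu$ thus lie in $\mathcal M$, contradicting extremality.

We may therefore write $\mu=\sum_{j=1}^dp_j\delta_{(\lambda_j,z^{(j)})}$ with $p_j\ge0$. Identify $\mathbb C^d$ with $\R^{2d}$, and let $U$ multiply the $j$th complex coordinate by $e^{\ii\lambda_j}$. Let $A$ be the real $d\times2d$ matrix whose $i$th row is the vector $\bigl(\sqrt{p_j}\,\overline{z^{(j)}_i}\bigr)_{j\le d}$. These rows have unit length, and
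\[
(AU^hA\T)_{ik}=\sum_{j=1}^dp_j\operatorname{Re}\Bigl(e^{\ii h\lambda_j}z_i^{(j)}\overline{z_k^{(j)}}\Bigr)=(\Phi(\mu)_h)_{ik}.
\]
Since $F$ is $2d$-spherical, \eqref{eq:basic} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $r=d\min\{|H|,2\}$ and $m=2a+1$. If $r\le m$, then $F_a$ is $r$-spherical and Theorem~\ref{thm:attain} applies.

Suppose that $r>m$, so that $r\ge2$. Choose $H_0\subseteq H$ with $|H_0|=\min\{|H|,2\}$, and let $\ell=\gcd H_0$. The set $H_1=\{h/\ell:h\in H_0\}$ is $\{1\}$ or a coprime pair. Construct $C$, $O$, and $\Gamma^*$ for $H_1$ as in Section~\ref{sec:construction}. Let $U\in G$ rotate each $E_j$, $j\le q$, through $\omega_j/\ell$, so that $U^\ell=O$. The family $(CU^hC\T)_{h\in H\cup\{0\}}$ belongs to $\Pcal_{d,H}$. If a stationary series $(X_t)$ with margins $F_a$ attained it, then $(X_{\ell t})$ would attain $\Gamma^*$. By \eqref{eq:kurtosis}, the fourth moment of $F_a$ is less than $3r/(r+2)$, so this contradicts Theorem~\ref{thm:failure}. The last assertion is the case $a=1$.
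\end{proof}

Our counterexamples are singular, and the realizations above need not be ergodic. Neither feature affects the threshold. For finite $H$, we take interiors in the affine space of families in which $\Gamma_0$ is symmetric with unit diagonal.

\begin{corollary}\label{cor:mixing}
Let $H$ be finite and nonempty. If $d\min\{|H|,2\}\le2a+1$, every interior point of $\Pcal_{d,H}$ is attained by a stationary series with margins $F_a$ that is strongly mixing at a geometric rate. Otherwise, $\Pcal_{d,H}\setminus\Scal_{d,H}(F_a)$ has nonempty interior.
\end{corollary}

\begin{proof}
Assume the inequality and let $\Gamma$ be an interior point. For $\rho<1$ close to one, the family $(\rho^{-h}\Gamma_h)$ lies in $\Pcal_{d,H}$, so it is attained by a series $X'$ with margins $F_a$. Cut each gap between consecutive integers independently with probability $1-\rho$, and fill the resulting blocks with independent copies of $X'$. The new series is stationary and has margins $F_a$. Two times at distance $h$ share a block with probability $\rho^h$, so its correlogram is $\Gamma$. Given that there is a cut between times $0$ and $n$, the parts of the series up to $0$ and from $n$ onward are independent and keep their unconditional laws. The mixing coefficient at distance $n$ is thus at most $\rho^n$.

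The convex set $\Pcal_{d,H}$ has nonempty interior, because small perturbations of the white-noise correlogram have positive definite spectral densities. Its interior is therefore dense in it. As $\Scal_{d,H}(F_a)$ is closed, the second assertion follows from Theorem~\ref{thm:main}.
\end{proof}

\section{The threshold at lag zero}
\label{sec:static}

Without lags, every direction costs one coordinate. We use two families of directions, which also underlie the degree-five cubature formula of Mysovskikh \cite{Mysovskikh1980}. Their weights may have opposite signs. This is harmless, because the fourth moments are prescribed exactly.

\begin{proof}[Proof of Theorem~\ref{thm:static}]
The positive part is the argument of \cite{DL2015}. Every extreme point of $\Pcal_{d,\emptyset}$ has a rank $k$ satisfying $\binom{k+1}2\le d$ \cite{GPW1990}. If $d<\binom{n+2}2$, then $k\le n$. Since $F_a$ is $n$-spherical, the claim follows from \eqref{eq:basic} and convexity.

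For the negative part, put $r=n+1$, so that $r>m$ and $r\ge2$. Identify $\R^r$ isometrically with the hyperplane $\{y\in\R^{r+1}:\sum_iy_i=0\}$. On this hyperplane,
\[
\sum_{i\ne j}y_i^3y_j=-\sum_iy_i^4,\qquad 2\sum_{i<j}y_i^2y_j^2=\|y\|^4-\sum_iy_i^4 .
\]
Expanding the fourth powers therefore gives
\begin{equation}\label{eq:signed}
\sum_{i<j}(y_i+y_j)^4+(7-r)\sum_iy_i^4=3\|y\|^4 .
\end{equation}
The left side has $N=\binom{r+1}2+r+1=\binom{n+3}2$ terms, and none of its linear forms vanishes identically on the hyperplane. After normalization, \eqref{eq:signed} reads
\begin{equation}\label{eq:normalized}
\sum_{k=1}^N\eta_k(v_k\T y)^4=\|y\|^4,\qquad y\in\R^r,
\end{equation}
with unit vectors $v_k$ and real weights $\eta_k$. This identity shows that the $v_k$ span $\R^r$. Evaluating it at a standard Gaussian vector and taking expectations gives $3\sum_k\eta_k=r(r+2)$.

Let $A$ have rows $v_k\T$, and put $R=AA\T$. Suppose that $X$ has margins $F_a$ and correlation matrix $R$. Then $X$ lies in the column space of $A$, so $X=AV$ with $\E[VV\T]=I_r$. By \eqref{eq:kurtosis}, \eqref{eq:normalized}, and Cauchy--Schwarz,
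\[
\frac{3m}{m+2}\cdot\frac{r(r+2)}3=\E\|V\|^4\ge r^2 .
\]
This says that $m/(m+2)\ge r/(r+2)$, which contradicts $r>m$. Thus $R\in\Pcal_{N,\emptyset}\setminus\Scal_{N,\emptyset}(F_a)$. For $d>N$, any correlation matrix having $R$ as a principal submatrix is also unattainable. Finally, both $\binom{n+2}2$ and $\binom{n+3}2$ equal $2a^2+O(a)$ as $a\to\infty$.
\end{proof}

For $r=7$, the second sum in \eqref{eq:signed} drops out and $28$ directions suffice. The threshold at lag zero is therefore exactly $27$ for $5/2\le a<3$.

\end{document}
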